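# THE CRITICAL VELOCITY OF SUPERFLOW THROUGH SHARP-EDGED ORIFICES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how the critical velocity of a Gross-Pitaevskii superfluid scales with the size $a$ of an orifice in a thin wall, in three dimensions and without assuming axial symmetry. Vortex-free flows protected by an energy barrier exist up to a mean speed of order $c(\xi/a)^{1/2}$, where $c$ is the sound speed and $\xi$ the healing length. No steady flow exists above an explicit speed of the same order, equal to $2.19\,c(\xi/a)^{1/2}$ for a circle of radius $a$. We also derive an asymptotically exact law for the density on the rim. It shows that a circular rim can cavitate as a whole, ahead of the bulk, only at this speed.

## 1. Introduction

An ideal fluid turning round a sharp edge has a velocity that diverges as the inverse square root of the distance. The resulting low pressure pulls on the edge with a finite force, the edge suction [1]. A condensate cannot pull on a hard wall. It can sustain such a flow only because the healing layers on the two faces have a surface tension, which presses on the edge and offsets the suction.

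Stone and Srivastava [2] simulated two-dimensional Gross-Pitaevskii (G-P) flow through microscopic orifices. They saw vortices form by cavitation at about $0.3c$ in all three geometries that they tried. They left open whether a classical critical velocity exists in three dimensions, where vortices can break the axial symmetry and the nucleation barrier might persist.

We answer this question for a thin wall with any smooth star-shaped aperture. Let $A$ be its area and $\Lambda\propto a$ its Rayleigh conductivity. For large $a/\xi$ we prove that the critical mean speed obeys

$$\kappa v_G\le v_c\le v_G,\qquad v_G=c\left(\frac{8\sigma\Lambda\xi}{A}\right)^{1/2},\qquad \sigma=\frac{2\sqrt2}{3},\tag{1.1}$$

where $\kappa>0$ depends only on the shape. The lower bound is realized by stable vortex-free flows. The upper bound covers all steady flows, whatever vortices they contain. We also construct vortex-free flows arbitrarily close to cavitation, and relate the density on the rim to the mean speed $\bar v$. For a circle the relation is

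$$\frac{\text{mean density at the rim}}{\text{its value at rest}}=1-\frac{\bar v^2}{v_G^2}+o(1).\tag{1.2}$$

The usual criterion for nucleation is that the flow becomes locally sonic [3]. Subsonic flows past smooth planar obstacles are constructed in [4], and a three-dimensional constriction is simulated in [5]. The closest works are those of Kokubo, Takeuchi and Kasamatsu [6] and of Frisch, Josserand and Rica [7]. They obtain the exponent $-1/2$ for a two-dimensional plate by imposing the sonic criterion at a fitted distance from the edge, and [6] confirms it numerically. That argument proves neither existence nor nonexistence, and steady states with vortices can survive above a nucleation threshold [8].

Several of our ideas are borrowed. Balancing an edge force against twice a surface tension is Griffith's fracture criterion [9]. The analogy is natural because the G-P energy, written in amplitude and phase, has the Ambrosio-Tortorelli form [10]. We also use Pohozaev's identity [11], the factorization of Lassoued and Mironescu [12], and the compactness method of Avellaneda and Lin [13]. Section 2 sets up the momentum balance, section 3 gives the estimates and results, and section 4 discusses their scope.

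## 2. The Gross-Pitaevskii equation

With $\xi=\hbar/\sqrt2mc$ as the unit of length, the equation is

$$i\partial_t\psi=-\nabla^2\psi+(|\psi|^2-1)\psi.\tag{2.1}$$

Write $\psi=\sqrt\rho\,e^{i\theta}$ and $\mathbf j=\mathrm{Im}\,\bar\psi\nabla\psi$. The velocity is $2\nabla\theta$ and $c=\sqrt2$.

The wall, on which $\psi=0$, is the plane $z=0$ with an aperture $a\omega$ removed. Here $\omega$ is a fixed smooth bounded domain, star-shaped about the origin. Thus $\mathbf x\cdot\nu\ge0$ on the rim, where $\nu$ is the in-plane normal pointing into the wall. Let $r$ be the distance to the rim, and $\varphi\in(-\pi,\pi)$ the angle round it, measured from the aperture.

Consider a bounded time-independent solution of locally finite energy. Since $\nabla^2\rho\ge2\rho(\rho-1)$, we have $\rho\le1$. Also $\psi=(2-\nabla^2)^{-1}[(3-\rho)\psi]$, with the positive Dirichlet Green function. Because $3f-f^3$ increases on $[0,1]$, the iterates of $f\mapsto(2-\nabla^2)^{-1}[3f-f^3]$ starting from $1$ decrease and stay above $|\psi|$. Their limit $f$ describes the fluid at rest. The dark soliton $\tau=\tanh(z/\sqrt2)$ is one possible $\psi$, so

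$$|\psi|\le f,\qquad |\tau|\le f\le1.\tag{2.2}$$

The surface tension of a face is $\sigma=\int_0^\infty[\tau'^2+\frac12(1-\tau^2)^2]dz$. No profile rising from $0$ to $1$ gives a smaller integral.

Put $n=f^2$, $\psi=fw$ and $\eta=1-|w|^2\ge0$. Then

$$-\nabla\cdot(n\nabla w)=n^2\eta w.\tag{2.3}$$

A *steady flow* is such a solution with finite excess energy

$$E=\int e,\qquad e=n|\nabla w|^2+\tfrac12n^2\eta^2.\tag{2.4}$$

Its flux $Q$ is the integral of $j_z$ over the aperture, and $\bar v=2|Q|/A$.

Where $w=ge^{i\theta}\ne0$, set $\epsilon=1-g$. Multiplying the amplitude part of (2.3) by $\chi^2\epsilon$, for a cutoff $\chi$, gives

$$\int n|\nabla(\chi\epsilon)|^2+n^2g(1+g)\chi^2\epsilon^2=\int ng|\nabla\theta|^2\chi^2\epsilon+n\epsilon^2|\nabla\chi|^2.\tag{2.5}$$

With $W=\frac12(1-\rho)^2$, the stress

$$T_{ij}=2\,\mathrm{Re}\,\partial_i\bar\psi\,\partial_j\psi-\delta_{ij}(|\nabla\psi|^2+W)$$

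is divergence free. Near the rim $\psi=k\,r^{1/2}\cos(\varphi/2)+o(r^{1/2})$, where $k$ varies along the rim, and this expansion may be differentiated once [14]. Let $\mathbf X$ be a smooth field of bounded support, tangent to the plane $z=0$. Integrate by parts outside a thin tube round the rim. The faces contribute nothing. The tube contributes $(|k|^2/4r)(2\cos^2\frac\varphi2-\cos\varphi)\,\mathbf X\cdot\nu$ per unit area, to leading order. Hence

$$\int T_{ij}\partial_iX_j=\oint F\,\mathbf X\cdot\nu,\qquad F=\frac\pi2|k|^2\ge0.\tag{2.6}$$

We write $F_0$ for this edge force at rest. On the rim $F/F_0=|w|^2$.

For comparison, let $V$ be harmonic, with no flux through the wall and limits $\pm\frac12$ in the two reservoirs. The conductivity is $\Lambda=\int|\nabla V|^2$, and equals $2a$ for a circle [15]. The ideal flow of flux $Q$ is $\mathbf u=Q\nabla V/\Lambda$. Near the rim $\mathbf u\simeq K\nabla U$, with $U=r^{1/2}\sin(\varphi/2)$. The same calculation gives the suction $G$:

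$$\int(2u_iu_j-\delta_{ij}u^2)\partial_iX_j=-\oint G\,\mathbf X\cdot\nu,\qquad G=\frac\pi2K^2.\tag{2.7}$$

Finally, put $\zeta=f\eta$. Substitution shows that $T(\psi)-T(f)=T^{(1)}+T^{(2)}$, where

$$T^{(1)}_{ij}=\delta_{ij}\nabla\cdot(\zeta\nabla f)-\partial_if\,\partial_j\zeta-\partial_jf\,\partial_i\zeta,\qquad T^{(2)}_{ij}=2n\,\mathrm{Re}\,\partial_i\bar w\,\partial_jw-\delta_{ij}e.\tag{2.8}$$

## 3. Analytical Procedure and Results

We first collect three tools. Distances are measured along paths in the fluid, and $B_s$ denotes a ball of radius $s$. Positive constants $C$ and $c_0$ are independent of $a$ for $a\ge a_0(\omega)$.

**Local estimates.** We use the following results of [16]. In an inner uniform domain, such as the complement of a half-plane, the boundary Harnack principle holds. If $h$ is the positive harmonic function vanishing on the boundary, then $h^2d^3x$ is doubling and satisfies the Poincaré inequality on balls.

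At bounded scales $f$ is comparable to $1$ in the bulk, to $|z|$ at a face, and to $r^{1/2}\cos(\varphi/2)$ at the rim. The Poincaré inequality therefore holds with weight $n$. Moser's supremum, Harnack and Hölder estimates follow, up to the wall. The wall has zero capacity for this weight, so test functions need not vanish there. In particular,

$$\int nv^2\le C\int\left(n|\nabla v|^2+n^2v^2\right).\tag{3.1}$$

If $\nabla\cdot(\rho\nabla\theta)=0$ with $\rho$ comparable to $n$, then

$$(\mathrm{osc}_{B_1}\theta)^2\le C\int_{B_2}\rho|\nabla\theta|^2.\tag{3.2}$$

**Removing the healing layer.** Given $v$, join its weighted means over unit balls by a partition of unity that is symmetric in $z$. Let $v^\sharp$ equal the result for $|z|<1$ and equal $v$ for $|z|>2$, with a smooth interpolation between. The Poincaré inequality gives

$$\int|\nabla v^\sharp|^2+n|v-v^\sharp|^2\le C\int n|\nabla v|^2.\tag{3.3}$$

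This also holds locally, if the region on the right is enlarged by a bounded distance.

When the right side is finite, $v^\sharp$ has a limit in each reservoir, in the sense of Sobolev's inequality. Let $[v]$ be the upper limit minus the lower. Conservation of current gives

$$\int\nabla V\cdot\nabla v^\sharp=\Lambda[v],\qquad \int\mathbf j\cdot\nabla v=Q[v].\tag{3.4}$$

For $0\le\rho\le n$, splitting the integrals at $|z|=2$ gives

$$\left|\int\rho\nabla h\cdot\nabla v-\int\nabla h\cdot\nabla v^\sharp\right|^2\le C\int n|\nabla v|^2\int\left[(1-\rho)^2+1_{|z|<2}\right]|\nabla h|^2.\tag{3.5}$$

The last integral need only cover the supports of $v$ and $v^\sharp$.

**Decay of the depletion.** Suppose that $y\ge0$ is bounded, vanishes on the wall, and obeys $(-\nabla^2-1+3\tau^2)y\le S$ in $z>0$, with $S\ge0$. The function $p=\tau-\tau^2/2$ satisfies

$$(-\partial_z^2-1+3\tau^2)p=2\tau^3-\tfrac32\tau^2+\tfrac12\ge\tfrac38.$$

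Test the inequality for $y$ with $p\chi$, where $\chi=\exp(-\mu\sqrt{1+|\mathbf x-\mathbf x_0|^2})$. For small $\mu$ the derivatives of $\chi$ are absorbed, leaving

$$\int_{z>0}y\chi\le C\int_{z>0}S\tau\chi+C\int_{\rm aperture}y\chi.\tag{3.6}$$

For $y=f-\tau$ we may take $S=0$. With local elliptic estimates, this shows that $f-|\tau|$ and its gradient decay exponentially away from the aperture.

For $y=\zeta$, equation (2.3) gives $(-\nabla^2-1+3n)\zeta=S$ with $S=2f|\nabla w|^2+2f^3\eta^2$. Since $n\ge\tau^2$ and $S\tau\le4e$, letting $\mu\to0$ shows that $\zeta$ is integrable in $z>0$. The same holds in $z<0$.

We now turn to the results. Set $Q_G=(4\sigma A\Lambda)^{1/2}$. This is the flux at speed $v_G$, and is proportional to $a^{3/2}$.

### Result A: the upper bound

*For every $a$, every steady flow has $|Q|<Q_G$.*

Subtract (2.6) for $f$ from (2.6) for $\psi$, with $\mathbf X=\mathbf x$ cut off between radii $R$ and $2R$. Use (2.8), and move the derivatives off $\zeta$. The cutoff contributes at most $C\int_{|\mathbf x|>R}(e+\zeta)$, which tends to zero. We obtain

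$$\oint(F_0-F)\,\mathbf x\cdot\nu=\int n|\nabla w|^2+\tfrac32n^2\eta^2+2n(1-n)\eta\ \ge E.\tag{3.7}$$

Next compare $f$ with $\tau$, which has $k=0$, using $\mathbf X=(x,y,0)$. This gives

$$\oint F_0\,\mathbf x\cdot\nu=2\int dx\,dy\left[2\sigma-\int\left((\partial_zf)^2+W(f)\right)dz\right]<4\sigma A.\tag{3.8}$$

Indeed, the bracket is nonpositive on lines that cross the wall, and below $2\sigma$ on lines through the aperture.

Finally, $|\mathbf j|^2\le e$, so $Q^2=(\int\mathbf j\cdot\nabla V)^2\le\Lambda E$. Since $F\,\mathbf x\cdot\nu\ge0$, (3.7) and (3.8) prove the claim.

### Result B: the matching lower bound

*There is $\kappa(\omega)>0$ such that, for $a\ge a_0$ and $|Q|\le\kappa Q_G$, a steady flow of flux $Q$ exists with $|\psi|\ge\frac23f$. It is a strict local minimum of the energy, in the sense of (3.13).*

We prescribe an amplitude, solve for the phase, and then update the amplitude. Let $\mathcal K$ be the set of continuous $g$, even in $z$, with

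$$1-m\le g\le1,\qquad m=\tfrac13(1+r/L)^{-1/2}.$$

The length $L\ge1$ will be fixed independently of $a$. Put $\rho=ng^2$ and $q=|Q|/a^{3/2}$. By (3.3) and (3.4), $\Lambda[v]^2\le C\int n|\nabla v|^2$. The Lax-Milgram lemma therefore gives a unique $\theta$, odd in $z$, with

$$\int\rho\nabla\theta\cdot\nabla v=Q[v]\ \ \text{for all }v,\qquad\int\rho|\nabla\theta|^2\le Cq^2a^2.\tag{3.9}$$

*The phase.* The main step is to show that, uniformly in $a$ and $g$,

$$(\mathrm{osc}_{B_1(\mathbf x)}\theta)^2\le C_L\,q^2(1+r(\mathbf x))^{-1/2}.\tag{3.10}$$

Constants in this step may depend on $L$. For balls centred at a rim point, define $\|v\|_s^2=s^{-2}\int_{B_s}\rho|\nabla v|^2$. Let $\mathrm{res}_s(v)$ be the supremum of $s^{-2}\int\rho\nabla v\cdot\nabla h$ over $h$ supported in $B_s$ with $\|h\|_s\le1$. We claim that there is an $s_0$ such that, for $s_0\le s\le a/s_0$ and odd $v$, some number $b$ satisfies

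$$|b|\le C\|v\|_s,\qquad\|v-bU\|_{s/4}\le\tfrac12\|v\|_s+C\,\mathrm{res}_s(v).\tag{3.11}$$

If not, there are counterexamples with $s\to\infty$, $s/a\to0$, $\|v\|_s=1$ and $\mathrm{res}_s(v)\to0$. Rescale them to $s^{-1/2}v(s\mathbf x)$. The rim straightens, the healing layer shrinks, and $\rho\to1$ off the plane.

By (3.3), a subsequence of the $v^\sharp$ converges locally to some $v_\infty$, weakly in $H^1$ and strongly in $L^2$, while $\sqrt n(v-v^\sharp)\to0$ in $L^2$. The vanishing residual makes $v_\infty$ harmonic, with no flux through the half-plane. Its Dirichlet integral is at most one. Testing with $\chi^2v$ gives

$$\int\chi^2\rho|\nabla v|^2\to-2\int\chi v_\infty\nabla\chi\cdot\nabla v_\infty=\int\chi^2|\nabla v_\infty|^2,$$

so $\sqrt\rho\,\nabla v$ converges strongly in smaller balls.

The odd homogeneous solutions of the limiting problem have degrees $\frac12,\frac32,\dots$, and the only one of degree $\frac12$ is $U$. Removing that component leaves $\|v_\infty-bU\|_{1/4}\le\frac14$. This contradiction proves (3.11).

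The function $U$ has no flux through the wall, $|\nabla U|^2=1/4r$, and $\nabla^2U=O(r^{-1/2}/a)$. Also $1-\rho\le\mathrm{sech}^2(z/\sqrt2)+2m$. Thus (3.5) gives

$$\mathrm{res}_s(U)\le C\,d(s),\qquad d(s)=s/a+(s^{-1}\log s)^{1/2}.$$

Apply (3.11) successively to $\theta-b_lU$ at the radii $s=4^{-l}a/s_0$, starting with $b_0=0$. Write $N_l$ for its norm and $d_l$ for $d(s)$. Since $\theta$ has zero residual,

$$N_{l+1}\le\tfrac12N_l+Cd_l|b_l|,\qquad|b_{l+1}|\le|b_l|+CN_l.$$

At each step $|b_l|+2CN_l$ grows by a factor of at most $1+2C^2d_l$. The sum of the $d_l$ is bounded independently of $a$, and $N_0\le Cq$. Hence $\int_{B_s}\rho|\nabla\theta|^2\le Cq^2s^2$ for all rim-centred balls with $s\ge1$, the largest being covered by (3.9).

Now take a ball $B_s(\mathbf x)$ with $s_0\le s\le r(\mathbf x)/2$, increasing $s_0$ if necessary. The same compactness argument, after subtracting constants, gives a harmonic limit with at most a flat reflecting boundary. Its energy in $B_\lambda$ is at most $C\lambda^3$ times that in $B_1$. For a small fixed $\lambda$, the energy of $\theta$ therefore falls by a factor $\lambda^{5/2}$ or better from $B_s$ to $B_{\lambda s}$. Iterating from $s=r/2$ gives $\int_{B_2(\mathbf x)}\rho|\nabla\theta|^2\le Cq^2(1+r)^{-1/2}$. With (3.2), this proves (3.10).

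*The amplitude.* Define

$$Ph=f^{-1}(2-\nabla^2)^{-1}[(3-n)fh].$$

Equivalently, $-\nabla\cdot(n\nabla Ph)+(3-n)nPh=(3-n)nh$. The operator $P$ is positive and $P1=1$, so it has a probability kernel $P(\mathbf x,d\mathbf y)$. The local estimates show that $Ph$ is Hölder continuous for bounded $h$, and that $Pn\ge c_0$. Testing the equation with $e^{-2\,\mathrm{dist}(\mathbf x,\cdot)}Ph$ and using the supremum estimate shows that the kernel has mass at most $Ce^{-R/2}$ beyond distance $R$.

Equation (2.3) is equivalent to $w=P[Ne^{i\theta}]$, where $N=g(3-ng^2)/(3-n)$. We accordingly define

$$\mathcal Tg(\mathbf x)=\int P(\mathbf x,d\mathbf y)\,N(\mathbf y)\cos\big(\theta(\mathbf y)-\theta(\mathbf x)\big).\tag{3.12}$$

For $\frac23\le g\le1$ we have $0\le1-N\le(1-n/3)(1-g)$. Also $m(\mathbf y)\le m(\mathbf x)(1+|\mathbf x-\mathbf y|/L)$. Using $1-\cos\alpha\le\alpha^2/2$ and summing (3.10) along paths, we find

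$$0\le1-\mathcal Tg\le\left(1-\frac{c_0}3+\frac CL+C_Lq^2\right)m,$$

with $c_0$ and $C$ independent of $L$. Choose $L$ large and then $q$ small. Then $\mathcal T$ maps $\mathcal K$ into itself.

The image is equicontinuous. If $g$ converges locally uniformly, then $\theta$ converges in energy by (3.9) and dominated convergence, so $\mathcal T$ is continuous. The Schauder-Tychonoff theorem supplies a fixed point.

To see that it solves (2.3), put $w=ge^{i\theta}$ and $w'=P[Ne^{i\theta}]$. The fixed-point condition says that $h=w'-w$ equals $i\gamma w$ with $\gamma$ real. Consider the form

$$\mathcal B(v,h)=\mathrm{Re}\int n\left[\nabla v\cdot\nabla\bar h+(3-n)v\bar h\right].$$

We have $\mathcal B(w',\chi^2h)=0$, since $Ne^{i\theta}\bar h$ is imaginary. We also have $\mathcal B(w,\chi^2h)=\int\rho\nabla\theta\cdot\nabla(\chi^2\gamma)=0$. Subtracting gives $2\int n\chi^2|h|^2\le\int n|\nabla\chi|^2|h|^2$. Letting $\chi$ tend to $e^{-|\mathbf x|}$ shows that $h=0$.

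Finally, use (2.5) with $\chi=e^{-\mu|\mathbf x|}$. Its last term is absorbed by (3.1), and $\mu\to0$ gives $E<\infty$.

*The barrier.* Replace $\psi$ by $\psi(1+h)$, where now $h=\alpha+i\beta$ is any perturbation of bounded support. The energy $H=\int(|\nabla\psi|^2+W)$ changes by exactly

$$\Delta H=D+4\int\rho\,\alpha\nabla\theta\cdot\nabla\beta,\qquad D=\int\rho|\nabla h|^2+\tfrac12\rho^2(|1+h|^2-1)^2.$$

Cover the fluid by unit balls with cutoffs $\chi_i$ and bounded overlap. Let $\theta_i$ be a value of $\theta$ in the $i$th ball, and $o_i$ its oscillation there. Testing (3.9) with $(\theta-\theta_i)\chi_i^2\alpha^2$ gives

$$\int\rho|\nabla\theta|^2\chi_i^2\alpha^2\le4o_i^2\int\rho|\nabla(\chi_i\alpha)|^2.$$

The Poincaré inequality moves the term in $\alpha^2$ on the right to a nearby ball in $|z|>2$. There we use $2\alpha=(|1+h|^2-1)-|h|^2$. Summing, with Hölder's and Sobolev's inequalities, yields

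$$\int\rho|\nabla\theta|^2\alpha^2\le Cq^2D+C\Big(\sum o_i^6\Big)^{1/3}D^2.$$

The sum is finite by (3.2). After reducing $\kappa$ if necessary, there is therefore a $D_0>0$, which may depend on $a$, such that

$$\Delta H\ge D/2\quad\text{whenever }D\le D_0.\tag{3.13}$$

Any path out of this neighbourhood must climb a barrier of at least $D_0/2$.

### Result C: flows close to cavitation

*For $a\ge a_0$ and every $\delta\in(0,1)$, there is a vortex-free steady flow with $\inf|\psi|/f=\delta$.*

Allow all continuous even $g$ with $\delta\le g\le1$, and let $Q\in[0,Q_G]$ be a second unknown. Since $N\ge\delta+\delta(1-\delta^2)n/3$, we have $PN\ge\delta+2c_\delta$ for some $c_\delta>0$. Put $M=\min(\inf\mathcal Tg,\ \delta+c_\delta)$.

Along a convergent sequence of pairs $(g,Q)$, the phases converge in energy. By (3.2) their local oscillations are uniformly small at infinity, so $\mathcal Tg>\delta+c_\delta$ outside a fixed ball. Hence $M$ is continuous. The map

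$$(g,Q)\mapsto\big(\max(\mathcal Tg,\delta),\ Q+M-\delta\big),$$

with its second component clipped to $[0,Q_G]$, therefore has a fixed point.

If $M<\delta$ there, then $Q=0$ and $\theta=0$. This gives $\mathcal Tg\ge\delta+2c_\delta$, a contradiction. So $g=\mathcal Tg$, and we have a steady flow as before. If $M>\delta$, then $Q=Q_G$, contradicting Result A. Thus $M=\delta$.

### Result D: the law of the rim

*Fix $\delta>0$ and $R\ge1$. Take any steady flows, with $a\to\infty$, such that $|\psi|\ge\delta f$ wherever $r\ge R$. Vortices within $r<R$ are allowed. Then, for every smooth function $\phi$ on $\partial\omega$,*

$$\frac1a\oint(F+G-2\sigma)\,\phi(\mathbf x/a)\to0.\tag{3.14}$$

We first show that the flow is close to $\mathbf u$. Constants may now depend on $\delta$ and $R$. Testing (2.3) with $\chi^2\bar w$ bounds the energy in each unit ball, so the tube $r<3R$ holds energy $O(a)$. The fluid outside $r<R$ is simply connected, so $\theta$ is single-valued there. Extend it inside by interpolating nearby means, at an energy cost $O(a)$. Let $\tilde\rho$ equal $\rho$ for $r\ge R$ and $n$ for $r<R$. Define

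$$\vartheta=\theta-QV/\Lambda,\qquad I=\int n|\nabla\vartheta|^2,\qquad Y=\int n(|\nabla\epsilon|^2+\epsilon^2).$$

Both integrals are finite, by (2.4) and (3.1).

Result A gives $u^2\le C/r$ everywhere, and $u^2\le Ca^3/|\mathbf x|^4$ far from the aperture. By (3.4),

$$\int\tilde\rho\nabla\theta\cdot\nabla\vartheta=Q[\vartheta]+O(\sqrt{aI}),\qquad\int\mathbf u\cdot\nabla\vartheta^\sharp=Q[\vartheta].$$

Subtracting and applying (3.5) gives, for any fixed $\ell\ge1$,

$$I\le Ca\log a+C\int n\epsilon^2u^2\le C(a\log a+a\ell+Y/\ell).$$

Next use (2.5), with $\chi=0$ for $r<R$ and $\chi=1$ for $r>2R$. Since $\int_{r>R}u^4\le Ca\log a$, (3.1) gives

$$Y\le C\left(a+I+\sqrt{Ya\log a}\right).$$

Choosing $\ell$ large, we conclude that $I+Y=O(a\log a)$.

Take $\mathbf X=a\mathbf X_1(\mathbf x/a)$, where $\mathbf X_1$ has bounded support, no $z$ component, and $\mathbf X_1\cdot\nu=\phi$. Over the support of $\mathbf X$,

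$$\int|\nabla f|^2+(1-n)^2+u^2=O(a^2),\qquad\int|\nabla\zeta|^2+\zeta^2\le CY.$$

By the Cauchy-Schwarz inequality, $T^{(1)}$ has $L^1$ norm $O(a\sqrt{a\log a})$ there. So does the difference between $T^{(2)}$ and the ideal stress. Equations (2.6) and (2.7) now give

$$\oint(F-F_0+G)\,\mathbf X\cdot\nu=o(a^2).$$

It remains to evaluate $F_0$. Far from the rim, $f\to|\tau|$ over the wall. Over the aperture $f\to1$, because $f$ lies above the positive Dirichlet solution in any large ball of fluid. Away from the rim, $T(f)$ and $T(\tau)$ are both $O(e^{-|z|})$. Subtracting their identities (2.6) therefore gives

$$\oint F_0\,\mathbf X\cdot\nu=2\sigma\int_{\rm aperture}\nabla\cdot\mathbf X+o(a^2)=2\sigma\oint\mathbf X\cdot\nu+o(a^2).$$

This proves (3.14).

For a circle, $u_z=Q/(2\pi a\sqrt{a^2-x^2-y^2})$ in the aperture. Hence $G=Q^2/4\pi a^3=2\sigma Q^2/Q_G^2$. By symmetry $F_0$ is constant along the rim, and it tends to $2\sigma$. Taking $\phi=1$ gives (1.2). In particular, a vortex ring on the point of leaving the rim has $k=0$, and this requires $\bar v/v_G\to1$.

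## 4. Discussion

For a thin wall, the classical critical velocity sought in [2] exists in three dimensions. Below $\kappa v_G$ there is a flow behind a barrier. Above $v_G$ there is no steady state from which to tunnel. The critical velocity is not a fixed fraction of $c$. For a circle,

$$v_G=\left(\frac{32\sqrt2}{3\pi}\right)^{1/2}c\left(\frac\xi a\right)^{1/2}\approx2.19\,c\left(\frac\xi a\right)^{1/2}.$$

This is below $0.3c$ once $a>54\xi$, whereas the whole lattice in [2] was $40\xi$ wide. With the helium parameters used there, a radius of $0.5\,\mu$m gives $v_G\approx5$ m/s. Real foils are many healing lengths thick, so this figure only illustrates the size of the edge effect.

Result D fixes the distance that was fitted in [6,7]. The condition $G=2\sigma$ says that the ideal flow is sonic at a distance $2\sigma\xi/\pi\approx0.60\xi$ from the edge. The fit to simulations of finite plates in [6] gave $0.531\xi$, a difference of about $6\%$ in speed. Their geometry differs from ours, so this is only a consistency check.

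Two limitations remain. First, we have not computed $\kappa$, nor proved that $v_c/v_G\to1$ for a circle. Results C and D would show that steady flows reach $v_G(1-o(1))$ if the minimum of $|\psi|/f$ were known to lie on the rim. Vortices do first appear at the edge in the simulations of [2,6], but we have no proof that they must. Second, our results concern steady flows and their energetic stability. They do not describe the shedding that follows once the steady flow is lost.
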